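\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tw}{{\sf tw}}
\newcommand{\sol}{{\sf Sol}}
\newcommand{\probDel}{\textsc{Enum $\cC$-Deletion}}
\newcommand{\probSAT}{\textsc{Enum Circuit-SAT}}
\newcommand{\probAll}{\textsc{Enum}$(\psi)$}
\newcommand{\probSmall}{\textsc{Enum}$_{\leq}(\psi)$}
\newcommand{\compass}{\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}}

\title{Meta-Theorems for Polynomial-Delay Enumeration Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

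\begin{document}
\maketitle

\begin{abstract}
A polynomial-delay enumeration kernel, in the sense of Golovach, Komusiewicz, Kratsch, and Le [J. Comput. Syst. Sci. 2022], shrinks an instance so that every remaining solution can be expanded, with polynomial delay, into its own nonempty share of the original solutions. Such kernels have so far been designed one problem at a time. We prove two meta-theorems. The first concerns arbitrary input graphs. For every CMSO-definable class $\cC$ of bounded treewidth, listing all sets of at most $k$ vertices whose deletion leaves a graph in $\cC$ has an enumeration compression of size $k^{\Oh(1)}$. It has an enumeration kernel of such size if $\cC$ is hereditary and closed under disjoint union. The second concerns sparse graphs. Every CMSO-definable enumeration problem has a linear enumeration kernel for the feedback edge number and, on graphs excluding a topological minor, for the size of a treewidth modulator. A version with a size budget gives linear enumeration kernels for dominating sets and connected dominating sets in planar graphs. For matching cuts, we deduce linear kernels for the feedback vertex number on sparse graphs and show that polynomial kernels are unlikely on general graphs.
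\end{abstract}

\section{Introduction}\label{sec:intro}
Data reduction for an enumeration problem has to account for every solution, and not only for the existence of one. Golovach, Komusiewicz, Kratsch, and Le~\cite{GKKL} formalized this by \emph{polynomial-delay enumeration kernels}. The input is reduced to a small instance, and a solution-lifting algorithm turns each solution of the small instance into a nonempty set of solutions of the input. These sets are listed with polynomial delay and must partition the solution set. A problem has such a kernel exactly when it can be solved with {\sf FPT} delay~\cite{GKKL}, so the interesting question is when the kernel can have polynomial size.

For decision problems, the analogous question is often answered by a meta-theorem. Protrusion replacement gives linear kernels for many problems on sparse graphs~\cite{Meta,Bidim,Kim}. On general graphs, Fomin, Lokshtanov, Misra, and Saurabh~\cite{FLMS} gave a polynomial kernel for \textsc{Planar $\cF$-Deletion}, that is, for vertex deletion to any minor-closed class of bounded treewidth. These results do not carry over to enumeration as they stand. Their reduction rules preserve the optimum, but they may destroy solutions and may also create new ones. New solutions are a real obstacle, because each of them must be lifted to a solution that no other one produces. Golovach et al.\ therefore asked for general tools for enumeration kernelization. They also asked about matching cuts parameterized by the feedback vertex number, and they left open the case of maximal matching cuts parameterized by the feedback edge number.

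\paragraph{Our results.}
We provide such tools for both general and sparse graphs. Table~\ref{tab:overview} gives an overview.

Our main result (Theorem~\ref{thm:general}) makes no assumption on the input graph. For a graph class $\cC$, the task in \probDel{} is to list, for a graph $G$ and an integer $k$, all sets $S\subseteq V(G)$ with $|S|\leq k$ and $G-S\in\cC$. Let $\cC$ have bounded treewidth and be definable in counting monadic second-order logic (CMSO). We show that \probDel{} compresses to listing the satisfying assignments of a circuit of size $k^{\Oh(1)}$. If $\cC$ is also hereditary and closed under disjoint union, we obtain an enumeration kernel of polynomial size. This covers deletion to treewidth, pathwidth, or treedepth at most $\eta$, to outerplanar graphs, and to any other minor-closed class of bounded treewidth with connected obstructions. The proof does not use irrelevant vertices or edges. It describes all solutions at once by a short table of counts, which is evaluated by inclusion--exclusion.

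Our second result (Theorem~\ref{thm:sparse}) is an enumeration version of linear meta-kernelization. We replace a protrusion by a constant-size graph that has the same kinds of partial solutions and \emph{no more} of each kind. A well-quasi-ordering argument shows that finitely many replacements suffice. This works for every CMSO formula when all satisfying sets are to be listed. When only the sets of size at most $k$ are to be listed, it works under a monotonicity condition satisfied by standard covering and domination problems.

The second result gives linear kernels for all, minimal, and maximal matching cuts parameterized by the feedback edge number. It does the same for the feedback vertex number on graphs excluding a topological minor. We show that the restriction to sparse graphs cannot be dropped (Theorem~\ref{thm:mc}).

\begin{table}[ht]
\caption{Polynomial-delay enumeration kernels obtained in this paper. `Sparse' stands for a CMSO-definable class excluding a topological minor. In the first three rows, $\cC$ is CMSO-definable and has bounded treewidth; ($\dagger$) means that it is also hereditary and closed under disjoint union. The entry marked ($\star$) holds unless $\compass$.}\label{tab:overview}
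\begin{center}\small
\begin{tabular}{l|l|l|l}
Sets to be listed & Graphs & Parameter $k$ & Size\\\hline
deletion sets to $\cC$ & all & solution size & $k^{\Oh(1)}$, compression (Thm.~\ref{thm:general})\\
deletion sets to $\cC$ ($\dagger$) & all & solution size & $k^{\Oh(1)}$ (Thm.~\ref{thm:general})\\
deletion sets to $\cC$ ($\dagger$) & sparse & solution size & $\Oh(k)$ (Cor.~\ref{cor:size})\\\hline
(connected) dominating sets & apex-minor-free & solution size & $\Oh(k)$ (Cor.~\ref{cor:size})\\\hline
any CMSO property & all & feedback edge number & $\Oh(k)$ (Thm.~\ref{thm:sparse})\\
any CMSO property & sparse & treewidth modulator & $\Oh(k)$ (Thm.~\ref{thm:sparse})\\\hline
matching cuts & all & feedback vertex number & not polynomial ($\star$) (Thm.~\ref{thm:mc})
\end{tabular}
\end{center}
\end{table}

\paragraph{Related work.}
The kernels of~\cite{GKKL} refine an earlier notion of Creignou et al.~\cite{Creignou}. They have since been constructed for cuts of bounded degree~\cite{KM} and for long paths~\cite{KMS}. Bougeret, Gomes, dos Santos, and Sau~\cite{BGSS} obtained kernels with $2k$ vertices for vertex covers and $\Oh(k^3)$ vertices for feedback vertex sets. These are the two simplest cases of Theorem~\ref{thm:general}, and for them their bounds are better than ours. Bougeret, Gomes, and Sau~\cite{BGS} attribute the slow progress in the area to the strictness of the definition and propose a relaxed model in which a solution of the kernel may be lifted to nothing. All our results hold for the original, strict definition.

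Closest to Theorem~\ref{thm:general} is the polynomial compression for \emph{counting} the solutions of \textsc{Planar $\cF$-Deletion} by Lokshtanov, Misra, Saurabh, and Zehavi~\cite{LMSZ}; see also~\cite{JS} for counting kernels. A counting compression has to preserve a single number, and it does not provide solution lifting. We borrow several ideas. Lemma~\ref{lem:near} is the near-protrusion decomposition of~\cite{FLMS}, and Lemma~\ref{lem:back} adapts the reduction of Lewis and Yannakakis~\cite{LY}. Polynomials of low degree were used for sparsification by Jansen and Pieterse~\cite{JP}. Bounding $\log n$ by the parameter is a standard device, see, e.g.,~\cite{KW}. Condition (R3) in Section~\ref{sec:sparse} is a form of the strong monotonicity of~\cite{Meta}, and the way we pair off solutions in that section appears in the proof of the {\sf FPT}-delay characterization in~\cite{GKKL}. Kratsch and Le~\cite{KL} proved an analog of Theorem~\ref{thm:mc} for stable cutsets.

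\paragraph{Graph notation.}
Graphs are finite, simple, and undirected, and $n$ is the number of vertices of the input graph. We identify a connected component with its vertex set, and $N(Y)$ is the set of vertices outside $Y$ with a neighbor in $Y$. A class is \emph{hereditary} if it is closed under taking induced subgraphs. A \emph{treewidth-$\eta$ modulator} of $G$ is a set $X$ with $\tw(G-X)\leq\eta$; for $\eta=1$, this is a feedback vertex set. The \emph{feedback edge number} is the least number of edges whose removal leaves a forest. CMSO formulas may quantify over vertices, edges, and sets of them, and may test the size of a set modulo a constant. Formulas and graph classes are fixed, and hidden constants and exponents depend on them. In size bounds, we assume that the parameter is at least one.

\paragraph{Organization of the paper.}
Section~\ref{sec:basics} collects definitions and known tools. We treat general graphs in Section~\ref{sec:general}, sparse graphs in Section~\ref{sec:sparse}, and matching cuts in Section~\ref{sec:mc}. Section~\ref{sec:concl} lists open questions.

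\section{Enumeration Kernels and Types}\label{sec:basics}
In a parameterized enumeration problem, each instance $x$ has a finite set $\sol(x)$ of solutions and a parameter $\kappa(x)$. A structural parameter is regarded as an upper bound supplied with the input. An algorithm has \emph{polynomial delay} if it spends polynomial time before its first output, between consecutive outputs, and after its last output.

\begin{definition}\label{def:kernel}
A \emph{polynomial-delay reduction} from $\Pi$ to $\Pi'$ consists of two deterministic algorithms.
\begin{itemize}
\item[(i)] The first maps an instance $x$ of $\Pi$ in polynomial time to an instance $y$ of $\Pi'$.
\item[(ii)] The second, the \emph{solution-lifting algorithm}, gets $x$, $y$, and $s\in\sol(y)$. It lists a nonempty set $L_s\subseteq\sol(x)$ without repetitions and with polynomial delay. Every solution of $x$ belongs to $L_s$ for exactly one $s\in\sol(y)$.
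\end{itemize}
The reduction is an \emph{enumeration compression} of size $f$ if $|y|+\kappa(y)\leq f(\kappa(x))$. If moreover $\Pi'=\Pi$, it is a \emph{polynomial-delay enumeration kernel}, or \emph{enumeration kernel} for short.
\end{definition}

The solution-lifting algorithm can rerun the first algorithm, so it knows everything computed there.

\begin{observation}\label{obs:compose}
Suppose that $x_0,\ldots,x_r$ is a sequence of instances, each obtained from the previous one by one of finitely many polynomial-delay reductions. If $r$ and all $|x_i|$ are polynomial in $|x_0|$, then passing from $x_0$ to $x_r$ is a polynomial-delay reduction.
\end{observation}
\begin{proof}
Nest the solution-lifting algorithms: whenever one of them outputs a solution, suspend it and lift that solution further. Since no lifted set is empty, each of the $r$ levels is started or resumed at most twice between consecutive outputs. Refining a partition repeatedly gives a partition.
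\end{proof}

A \emph{$t$-boundaried graph} $P$ has a set $\partial P$ of $t$ pairwise nonadjacent vertices labeled $1,\ldots,t$. Let $Q$ be a graph with $t$ labeled vertices, which may be adjacent. We write $P\oplus Q$ for the graph obtained from the disjoint union of $P$ and $Q$ by identifying vertices with equal labels.

Let $\psi$ be a CMSO formula with one free set variable. We put $U(G)=V(G)$ if the variable ranges over vertex sets and $U(G)=E(G)$ if it ranges over edge sets. A \emph{context} is a pair $(Q,B)$, where $Q$ is as above and $B\subseteq U(Q)$ contains no labeled vertex. It \emph{accepts} a pair $(P,A)$ with $A\subseteq U(P)$ if $A\cup B$ satisfies $\psi$ in $P\oplus Q$. Two pairs have the same \emph{type} if they are accepted by the same contexts.

For a CMSO-definable class $\cC$, two $t$-boundaried graphs $P$ and $P'$ have the same \emph{$\cC$-type} if, for every $Q$, we have $P\oplus Q\in\cC$ exactly when $P'\oplus Q\in\cC$. If $P_1$ and $P_2$ are $t$-boundaried, then so is $P_1\oplus P_2$, and its $\cC$-type depends only on the $\cC$-types of $P_1$ and $P_2$. So the $\cC$-types of $t$-boundaried graphs form a commutative monoid, which we write multiplicatively. We use the following standard facts.

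\begin{proposition}[\cite{ALS,Bod,Meta,Courcelle}]\label{prop:mso}
\begin{itemize}
\item[(i)] For fixed $t$ and $\psi$ (or $\cC$), there are finitely many types, and each is CMSO-definable.
\item[(ii)] Fix a CMSO formula $\chi$ and an integer $w$. Given a graph $G$, sets $I,O\subseteq U(G)$, and an integer $j$, one can test in polynomial time whether $\tw(G)\leq w$. If so, one can compute a tree decomposition of width at most $w$ and count the sets $A$ satisfying $\chi$ with $|A|=j$, $I\subseteq A$, and $A\cap O=\emptyset$, also in polynomial time.
\end{itemize}
\end{proposition}

Consequently, for a boundaried graph of bounded treewidth, the sets of prescribed types and sizes can be listed in lexicographic order with polynomial delay. To do so, decide on the elements one at a time and enter only branches with a positive count. Finite tables of types, with one representative of each, are built into our algorithms.

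\begin{proposition}[Gupta et al.~\cite{Gupta}]\label{prop:apx}
For every fixed $\eta$, a smallest treewidth-$\eta$ modulator can be approximated within a constant factor in polynomial time.
\end{proposition}

\section{Enumeration Kernels for Deletion to Classes of Bounded Treewidth}\label{sec:general}
Throughout this section, $\cC$ is a CMSO-definable class of graphs of treewidth at most $\eta$, and $(G,k)$ is an instance of \probDel{} with parameter $k$. Membership in $\cC$ can be tested in polynomial time by Proposition~\ref{prop:mso}. We put $b=3\eta+3$.

We first split $G$ into a small core and components that have a small boundary once a solution has been removed.

\begin{lemma}\label{lem:near}
In polynomial time, one can either conclude that $(G,k)$ has no solution or find a treewidth-$\eta$ modulator $R$ of size $\Oh(k^3)$ such that $|N(C)\setminus S|\leq b$ for every solution $S$ and every component $C$ of $G-R$.
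\end{lemma}
\begin{proof}
Every solution is a treewidth-$\eta$ modulator. By Proposition~\ref{prop:apx}, we either conclude that there is no solution or find such a modulator $X$ of size $\Oh(k)$.

For distinct $x,y\in X$, consider the $(x,y)$-paths that have at least one inner vertex and no inner vertex in $X$. Call $x$ and $y$ \emph{linked} if there are $k+\eta+2$ internally disjoint paths of this kind. Otherwise, by Menger's theorem, we can find at most $k+\eta+1$ vertices outside $X$ that meet all of these paths. Let $Y$ be the union of these sets over all pairs that are not linked. Then $|Y|=\Oh(k^3)$.

Take a rooted tree decomposition of $G-X$ of width at most $\eta$. For each vertex of $Y$, mark one node whose bag contains it, and close the set of marked nodes under lowest common ancestors. At most $2|Y|$ nodes are marked, and every maximal unmarked subtree has at most two marked neighbors. Let $R$ be the union of $X$ and the bags of the marked nodes.

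Let $C$ be a component of $G-R$. All bags meeting $C$ lie in one unmarked subtree, so $C$ has at most $2\eta+2$ neighbors in $R\setminus X$. Since $C$ is connected and avoids $Y$, its neighbors in $X$ are pairwise linked. Let $S$ be a solution and fix a tree decomposition of $G-S$ of width at most $\eta$. Two linked vertices outside $S$ are joined by $\eta+2$ internally disjoint paths in $G-S$. They must share a bag, since otherwise at most $\eta+1$ vertices would separate them. By the Helly property of subtrees, a single bag contains all of $(N(C)\cap X)\setminus S$. Hence $|N(C)\setminus S|\leq(2\eta+2)+(\eta+1)=b$.
\end{proof}

From now on, $R$ is the set given by Lemma~\ref{lem:near}, equipped with a fixed linear order, and a \emph{component} is a component of $G-R$. There may be up to $n$ components, and a component may have many neighbors in $R$. Thus we cannot afford to describe the components individually. Instead, we classify solutions by what the components look like together.

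Call $K\subseteq R$ \emph{light} if $|N(C)\cap K|\leq b$ for every component $C$. By Lemma~\ref{lem:near}, $R\setminus S$ is light for every solution $S$. For a component $C$, a set $Z\subseteq N(C)$ with $|Z|\leq b$, and a set $D\subseteq C$, let $P(C,Z,D)$ be the graph $G[(C\setminus D)\cup Z]$ without the edges inside $Z$. Its boundary is $Z$, labeled according to the order of $R$.

A \emph{pattern} is a pair $(K,\tau)$, where $K\subseteq R$ is light and $\tau$ assigns to every $Z\subseteq K$ with $|Z|\leq b$ a $\cC$-type $\tau_Z$ of $|Z|$-boundaried graphs. A set $S\subseteq V(G)$ \emph{has} the pattern $(K,\tau)$ if $R\setminus S=K$ and, for every such $Z$, the graph
\[
P_Z=\bigoplus_{C\colon N(C)\cap K=Z}P(C,Z,S\cap C)
\]
has $\cC$-type $\tau_Z$. An empty sum is the edgeless graph on $Z$. Every solution has exactly one pattern. We call a pattern \emph{valid} if some solution has it. There are $k^{\Oh(1)}$ sets $Z$ and constantly many types, so we can fix an injective encoding of patterns by bit strings of one length $L=k^{\Oh(1)}$.

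Suppose that $S$ has the pattern $(K,\tau)$. Then $G-S$ is obtained from $G[K]$ by gluing on each $P_Z$ along $Z$. Let $G_{K,\tau}$ be the graph obtained by gluing on the fixed representative of $\tau_Z$ instead. Exchanging the pieces one at a time shows that
\begin{equation}\label{eq:accept}
G-S\in\cC\quad\text{if and only if}\quad G_{K,\tau}\in\cC.
\end{equation}
Hence a pattern is valid if and only if $G_{K,\tau}\in\cC$ and some set of at most $k$ vertices has this pattern. The next lemma is the key step. It shows that both conditions can be tested without access to $G$.

\begin{lemma}\label{lem:table}
In polynomial time, one can compute a table of size $(k+\log n)^{\Oh(1)}$ with the following property. Given only the table and a string of $L$ bits, one can decide in time $(k+\log n)^{\Oh(1)}$ whether the string encodes a valid pattern.
\end{lemma}
\begin{proof}
A \emph{profile} for boundary size $t\leq b$ is a function from the $\cC$-types of $t$-boundaried graphs to $\{0,\ldots,k+1\}$. There are $k^{\Oh(1)}$ profiles. Profiles for the same boundary size form a commutative monoid under
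\[
(\pi*\pi')(\sigma)=\min\Big\{k+1,\ \min_{\sigma_1\sigma_2=\sigma}\big(\pi(\sigma_1)+\pi'(\sigma_2)\big)\Big\}.
\]
For a component $C$ and $Z\subseteq N(C)$ with $|Z|\leq b$, let $\pi_{C,Z}(\sigma)$ be the least size of a set $D\subseteq C$ such that $P(C,Z,D)$ has $\cC$-type $\sigma$. If there is no such set of size at most $k$, the value is $k+1$. Since $P(C,Z,\emptyset)$ has treewidth at most $\eta+b$, Proposition~\ref{prop:mso} computes the profile $\pi_{C,Z}$ in polynomial time.

For a light set $K$ and $Z\subseteq K$ with $|Z|\leq b$, let $\Pi_{K,Z}$ be the $*$-product of the profiles $\pi_{C,Z}$ over all components $C$ with $N(C)\cap K=Z$. Deletions in different components are chosen independently. Therefore, some set of at most $k$ vertices has the pattern $(K,\tau)$ if and only if
\begin{equation}\label{eq:cost}
|R\setminus K|+\sum_{Z\subseteq K,\ |Z|\leq b}\Pi_{K,Z}(\tau_Z)\leq k.
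\end{equation}
As $*$ is commutative, $\Pi_{K,Z}$ is determined by the numbers
\[
\nu(K,Z,\pi)=|\{C\colon N(C)\cap K=Z\text{ and }\pi_{C,Z}=\pi\}|.
\]
We cannot store them, since there are exponentially many sets $K$. We store the following instead:
\begin{itemize}
\item the integer $k$ and the graph $G[R]$;
\item the list of all $(b+1)$-subsets of $R$ that are contained in $N(C)$ for some component $C$;
\item for all $Z\subseteq Z'\subseteq R$ with $|Z'|\leq b$ and every profile $\pi$ for boundary size $|Z|$, the number
\[
\mu(Z,Z',\pi)=|\{C\colon Z'\subseteq N(C)\text{ and }\pi_{C,Z}=\pi\}|.
\]
\end{itemize}
This table has $k^{\Oh(1)}$ entries of $\Oh(\log(n+k))$ bits, and it can be computed in polynomial time.

A set $K$ is light if and only if it contains no set on the stored list. We claim that for light $K$,
\begin{equation}\label{eq:ie}
\nu(K,Z,\pi)=\sum_{Z\subseteq Z'\subseteq K,\ |Z'|\leq b}(-1)^{|Z'\setminus Z|}\,\mu(Z,Z',\pi).
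\end{equation}
Only components $C$ with $Z\subseteq N(C)$ and $\pi_{C,Z}=\pi$ contribute to either side. Such a component is counted on the right for every $Z'$ with $Z\subseteq Z'\subseteq N(C)\cap K$. The condition $|Z'|\leq b$ excludes none of these sets, because $K$ is light. Their signs add up to one if $N(C)\cap K=Z$ and to zero otherwise. This proves~\eqref{eq:ie}.

Given a string, we first check that it encodes a pattern $(K,\tau)$. We compute the numbers $\nu(K,Z,\pi)$ by~\eqref{eq:ie}, obtain each $\Pi_{K,Z}$ by repeated squaring, and test~\eqref{eq:cost}. Finally, we construct $G_{K,\tau}$, which has $k^{\Oh(1)}$ vertices, and test whether it belongs to $\cC$. All of this takes time $(k+\log n)^{\Oh(1)}$.
\end{proof}

\begin{lemma}\label{lem:lift}
Given $(G,k)$ and a valid pattern, the solutions having this pattern can be listed with polynomial delay.
\end{lemma}
\begin{proof}
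Let $(K,\tau)$ be the pattern. By~\eqref{eq:accept}, we have to list all sets $S$ of size at most $k$ that have it. The pattern fixes $S\cap R$. We branch on the remaining vertices one at a time and maintain the sets $I$ and $O$ of vertices put into $S$ and kept out of $S$.

To test whether a branch contains a solution, we recompute each profile $\pi_{C,Z}$, allowing only sets $D$ with $I\cap C\subseteq D$ and $D\cap O=\emptyset$. We then multiply the profiles and evaluate~\eqref{eq:cost}. This takes polynomial time by Proposition~\ref{prop:mso}. We enter only branches that pass the test, and the search tree has depth at most $n$. So the delay is polynomial.
\end{proof}

In \probSAT, the task is to list the satisfying assignments of a Boolean circuit, and the parameter is the size of the circuit. The two lemmas above will give a compression to this problem. To return to \probDel, we need a hardness reduction that creates no additional solutions.

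\begin{lemma}\label{lem:back}
Suppose that $\cC$ is hereditary, is closed under disjoint union, and contains $K_1$. Then there is a polynomial-delay reduction from \probSAT{} to \probDel{} in which every solution is lifted to exactly one satisfying assignment.
\end{lemma}
\begin{proof}
We first reduce to vertex covers. We may assume that the circuit has $g$ gates, each of which is an input or a {\sc not}, binary {\sc and}, or binary {\sc or} gate. A \emph{local assignment} of a gate gives values to the gate and its predecessors in accordance with its operation. For the output gate, we admit only local assignments that give it the value true. Let $H$ have one vertex for each local assignment of each gate, and join two vertices if they disagree on some gate.

The local assignments of one gate form a nonempty clique. So $H$ has no independent set of size $g+1$, and its independent sets of size $g$ correspond bijectively to the satisfying assignments. Put $\ell=|V(H)|-g$. Then every vertex cover of $H$ has size at least $\ell$, and those of size $\ell$ correspond bijectively to the satisfying assignments.

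For a connected graph $J$ with at least two vertices and $c\in V(J)$, let $\alpha(J,c)=(m,q)$, where $m$ is the largest size of a component of $J-c$ and $q$ is the number of components of that size. Large cliques are not in $\cC$. We can therefore fix a connected graph $J\notin\cC$ and a vertex $c$ for which $\alpha(J,c)=(m,q)$ is lexicographically smallest. Let $M$ be a component of $J-c$ of size $m$, let $d\in M$, and put $J_0=J[M\cup\{c\}]$ and $J_1=J-M$.

We construct a graph $G'$, starting from the edgeless graph on $V(H)$.
\begin{itemize}
\item For every $u\in V(H)$, add a copy $J_u$ of $J_1$ and identify its vertex $c$ with $u$.
\item For every ordered pair $(u,v)$ with $uv\in E(H)$, add $\ell+1$ copies of $J_0$, and in each of them identify $c$ with $u$ and $d$ with $v$. Merge parallel edges.
\end{itemize}
We claim that the solutions of $(G',\ell)$ are exactly the vertex covers of $H$ of size $\ell$. This implies the lemma.

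Let $S$ be a vertex cover of $H$ and let $F$ be a connected component of $G'-S$ with at least two vertices. If $F$ contains no vertex of $H$, then $F$ has at most $m$ vertices, so $\alpha(F,z)<(m,q)$ for any vertex $z$ of $F$. Otherwise, $F$ contains exactly one vertex $u$ of $H$. Each component of $F-u$ is then either a component of $J_u-u$ or a part of a copy of $M\setminus\{d\}$. None of them is larger than $m$, and only $q-1$ of them have size $m$. Hence $\alpha(F,u)<(m,q)$. In both cases, $F\in\cC$ by the choice of $J$. Since $\cC$ contains $K_1$ and is closed under disjoint union, $G'-S\in\cC$.

Conversely, let $S$ be a solution of $(G',\ell)$, and let $S^*$ be the set of vertices $u\in V(H)$ such that $S$ meets $J_u$. The graphs $J_u$ are disjoint, so $|S^*|\leq|S|\leq\ell$. Consider an edge $uv$ of $H$. One of the $\ell+1$ copies of $J_0$ added for $(u,v)$ contains no vertex of $S\setminus\{u,v\}$. Together with $J_u$, it induces a copy of $J$, which $S$ must meet because $\cC$ is hereditary. Thus
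\begin{equation}\label{eq:cover}
u\in S^*\quad\text{or}\quad v\in S.
\end{equation}
In particular, $S^*$ is a vertex cover of $H$. It follows that $|S^*|=|S|=\ell$ and that $S^*$ is a minimum vertex cover. So every $v\in S^*$ has a neighbor $u\notin S^*$ in $H$, and~\eqref{eq:cover} gives $v\in S$. Therefore $S=S^*$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:general}
Let $\cC$ be a CMSO-definable graph class of bounded treewidth. Then \probDel{} on general graphs admits an enumeration compression of size $k^{\Oh(1)}$ to \probSAT. If $\cC$ is hereditary and closed under disjoint union, then \probDel{} admits an enumeration kernel of size $k^{\Oh(1)}$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:near}. If it reports that there is no solution, output an unsatisfiable circuit. Otherwise, compute the table of Lemma~\ref{lem:table} and distinguish two cases.

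Suppose that $n\leq2^L$. Then $\log n\leq L=k^{\Oh(1)}$, and the test of Lemma~\ref{lem:table} runs in time $k^{\Oh(1)}$. Convert this test, with the table built in, into a circuit of size $k^{\Oh(1)}$ with $L$ inputs, and output this circuit. Its satisfying assignments are exactly the encodings of the valid patterns. We lift each of them by Lemma~\ref{lem:lift}. The lifted sets are nonempty by the definition of validity, and they partition $\sol(G,k)$ because every solution has exactly one pattern.

Suppose that $n>2^L$. Then we can find all valid patterns in polynomial time by testing every string. If there is none, output an unsatisfiable circuit. Otherwise, output a fixed circuit with exactly one satisfying assignment. The solution-lifting algorithm goes through the fewer than $n$ valid patterns and applies Lemma~\ref{lem:lift} to each. This completes the compression.

Now let $\cC$ be hereditary and closed under disjoint union. If $K_1\notin\cC$, then instances with $n>k$ have no solution and the kernel is trivial. Otherwise, compose the compression with Lemma~\ref{lem:back}, using Observation~\ref{obs:compose}.
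\end{proof}

Minor-closed classes are CMSO-definable, and those excluding a planar graph have bounded treewidth. This gives the enumeration counterpart of the kernel of~\cite{FLMS}.

\begin{corollary}\label{cor:minor}
Let $\cF$ be a finite set of graphs, at least one of which is planar. Listing all sets of at most $k$ vertices whose deletion destroys all minors from $\cF$ admits an enumeration compression of size $k^{\Oh(1)}$. If all graphs in $\cF$ are connected, it admits an enumeration kernel of size $k^{\Oh(1)}$.
\end{corollary}

An enumeration compression is also a compression of the decision problem. Known lower bounds therefore limit Theorem~\ref{thm:general} in two ways, unless $\compass$. First, the exponent has to depend on $\cC$~\cite{GJLS}. Second, the formula cannot be allowed to speak about $S$ as well as about $G-S$, since \textsc{Connected Vertex Cover} has no polynomial kernel~\cite{DLS}. In the next section, we show that neither limitation applies to sparse graphs.

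\section{Linear Enumeration Kernels for Sparse Graphs}\label{sec:sparse}
Let $\psi$ be a CMSO formula with one free set variable. In \probAll, the input is a graph $G$, and the task is to list all sets $S\subseteq U(G)$ satisfying $\psi$. In \probSmall, the input also contains an integer $k$, called the \emph{budget}, and only the sets of size at most $k$ are to be listed. For the second problem, we require $\psi$ to be \emph{repairable}, which means the following.
\begin{itemize}
\item[(R1)] Whether a given set satisfies $\psi$ in a given graph can be decided in polynomial time.
\item[(R2)] Every superset of a set satisfying $\psi$ satisfies $\psi$.
\item[(R3)] For every $t$, there is a constant $f\geq0$ such that each $t$-boundaried graph $P$ has a set $W_P\subseteq U(P)$ with this property: whenever a context accepts a pair $(P,A)$, it also accepts $(P,W_P)$, and $|W_P|\leq|A|+f$.
\end{itemize}

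We also fix a CMSO-definable class $\cG$ from which the input graphs are taken. For nonnegative integers $a$ and $a'$, write $a'\trianglelefteq a$ if either $a'=a=0$ or $1\leq a'\leq a$. This says exactly that a set of size $a$ can be partitioned into $a'$ nonempty parts.

For $t$-boundaried graphs $P'$ and $P$ of the same $\cG$-type, we define when $P'$ \emph{can replace} $P$.
\begin{itemize}
\item For \probAll, let $N(P,\tau)$ be the number of sets $A\subseteq U(P)$ such that $(P,A)$ has type $\tau$. We require that $N(P',\tau)\trianglelefteq N(P,\tau)$ for every type $\tau$.
\item For \probSmall, let $N(P,\gamma,j)$ be the number of sets $A\subseteq U(P)$ with $|A|\leq j$ such that the context $\gamma$ accepts $(P,A)$. We require an integer $\Delta$ with $-|U(P')|\leq\Delta\leq|U(P)|$ such that
\[
N(P',\gamma,j-\Delta)\trianglelefteq N(P,\gamma,j)\quad\text{for all contexts $\gamma$ and integers $j$}.
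\]
\end{itemize}
Contexts accepting the same types give the same numbers $N(P,\gamma,j)$, so only finitely many contexts need to be considered. Still, the second condition compares infinitely many numbers, and Dickson's lemma does not apply to it directly. This is where (R2) is needed: a large graph has so many supersets of $W_P$ that all comparisons above $|W_P|$ hold automatically.

\begin{lemma}\label{lem:finite}
Consider \probAll{} for an arbitrary $\psi$, or \probSmall{} for a repairable $\psi$. For every $t$, there is a finite set $\cR_t$ of $t$-boundaried graphs such that for every $t$-boundaried graph $P$, some $P'\in\cR_t$ can replace $P$.
\end{lemma}
\begin{proof}
If not, we can choose an infinite sequence $P_1,P_2,\ldots$ in which no graph can replace a later one. Every infinite subsequence has the same property. We may thus assume that all graphs in the sequence have the same $\cG$-type.

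Every infinite sequence of nonnegative integers has an infinite subsequence that is all zero, or positive and nondecreasing. So, given finitely many nonnegative integer quantities associated with a graph, we may assume that each of them is \emph{monotone} along our sequence, that is, related by $\trianglelefteq$ from earlier to later graphs. For \probAll, we apply this to the quantities $N(P,\tau)$. Then $P_1$ can replace $P_2$, a contradiction.

For \probSmall, put $d_P=|U(P)|-|W_P|$ and $M_P(\gamma,i)=N(P,\gamma,|W_P|+i)$. Conditions (R2) and (R3) give the following.
\begin{itemize}
\item[(a)] $M_P(\gamma,i)=0$ for $i<-f$, and $M_P(\gamma,i)=M_P(\gamma,d_P)$ for $i\geq d_P$.
\item[(b)] If $M_P(\gamma,0)=0$, then $M_P(\gamma,i)=0$ for all $i$.
\item[(c)] If $M_P(\gamma,0)>0$, then $M_P(\gamma,i)\geq d_P+1$ for all $i\geq1$.
\end{itemize}
Indeed, if $\gamma$ accepts any pair $(P,A)$, then it accepts $W_P$ and each of its $d_P$ extensions by one element.

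We may assume that the finitely many quantities $M_P(\gamma,i)$ with $-f\leq i\leq0$ are monotone. It suffices to find $r>1$ such that $M_{P_1}(\gamma,i)\trianglelefteq M_{P_r}(\gamma,i)$ for all $\gamma$ and $i$. Then $P_1$ can replace $P_r$ with $\Delta=|W_{P_r}|-|W_{P_1}|$, which is a contradiction.

If $d_P$ is bounded along the sequence, we may assume that it is a constant $d$ and that $M_P(\gamma,i)$ is monotone for $1\leq i\leq d$ as well. By (a), we can take $r=2$.

Otherwise, choose $r>1$ with $d_{P_r}\geq2^{|U(P_1)|}$. The required relation holds for $i\leq0$ by monotonicity and (a). Let $i\geq1$. The numbers $M_{P_1}(\gamma,0)$ and $M_{P_r}(\gamma,0)$ are both zero or both positive. In the first case, the relation follows from (b). In the second case, (c) gives
\[
1\leq M_{P_1}(\gamma,i)\leq2^{|U(P_1)|}\leq M_{P_r}(\gamma,i).\qedhere
\]
\end{proof}

The next lemma turns a replacement into a reduction. We temporarily allow negative budgets.

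\begin{lemma}\label{lem:replace}
Consider one of the problems of Lemma~\ref{lem:finite}, and fix $t$ and $w$. Suppose that the input graph $G\in\cG$ is given as $P\oplus Q$, where $P$ is $t$-boundaried and $\tw(P)\leq w$. Then there is a polynomial-delay reduction to an instance with the graph $G'=P'\oplus Q$, where $P'\in\cR_t$ and $G'\in\cG$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:mso}, we can compute the $\cG$-type of $P$ and the number of sets $A\subseteq U(P)$ of each type and size. With these numbers, we find a graph $P'\in\cR_t$ that can replace $P$, together with $\Delta$ in the case of \probSmall. Only polynomially many values of $\Delta$ and $j$ have to be examined. We output $G'=P'\oplus Q$, with the budget $k'=k-\Delta$ in the case of \probSmall. As $P$ and $P'$ have the same $\cG$-type, $G'\in\cG$.

Write each solution of $G$ as $A\cup B$, where $A\subseteq U(P)$ and $(Q,B)$ is a context, and do the same for $G'$. We divide the solutions of both instances into \emph{groups}.
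\begin{itemize}
\item For \probAll, a group is specified by $B$ and a type $\tau$ accepted by $(Q,B)$. It has $N(P,\tau)$ members in $G$ and $N(P',\tau)$ members in $G'$.
\item For \probSmall, a group is specified by $B$ alone. With $\gamma=(Q,B)$ and $j=k-|B|$, it has $N(P,\gamma,j)$ members in $G$ and $N(P',\gamma,j-\Delta)$ members in $G'$.
\end{itemize}
In both cases, the groups partition the solutions of each instance. If a group has $a$ members in $G$ and $a'$ members in $G'$, then $a'\trianglelefteq a$. Moreover, $a'\leq2^{|U(P')|}$ is bounded by a constant.

Given a solution of $G'$, we can list the members of its group, in either graph, in lexicographic order and with polynomial delay. For \probAll, this follows from Proposition~\ref{prop:mso}. For \probSmall, we first determine which types $(Q,B)$ accepts, by gluing a representative of each type to $Q$ and using (R1). Then we use Proposition~\ref{prop:mso}.

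Suppose that the given solution is the $i$-th of the $a'$ members of its group in $G'$. If $i<a'$, we lift it to the $i$-th member of the group in $G$. If $i=a'$, we lift it to all members of the group in $G$ from the $a'$-th on. Since $a'\trianglelefteq a$ for every group, the lifted sets are nonempty and partition the solutions of $G$.
\end{proof}

An \emph{$(m,t)$-protrusion decomposition} of $G$ is a partition $Y_0,Y_1,\ldots,Y_r$ of $V(G)$, with $Y_0$ possibly empty, such that $r\leq m$ and $|Y_0|\leq m$, and for every $i\geq1$,
\[
N(Y_i)\subseteq Y_0,\qquad|N(Y_i)|\leq t,\qquad\tw(G[Y_i])\leq t.
\]

\begin{proposition}[Kim et al.~\cite{Kim}]\label{prop:kim}
For every graph $H$ and integer $\eta$, there are constants $c$ and $t$ with the following property. Given a graph $G$ without $H$ as a topological minor and a treewidth-$\eta$ modulator $X$ of $G$, a $(c(|X|+1),t)$-protrusion decomposition of $G$ can be computed in polynomial time.
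\end{proposition}

\begin{theorem}\label{thm:sparse}
\probAll{} for every CMSO formula $\psi$, and \probSmall{} for every repairable $\psi$, admit enumeration kernels with $\Oh(p)$ vertices and edges in each of the following settings:
\begin{itemize}
\item[(i)] the input is an arbitrary graph, and $p$ is its feedback edge number;
\item[(ii)] the input belongs to a CMSO-definable class $\cG$ excluding a topological minor, and $p$ is the size of a smallest treewidth-$\eta$ modulator, for a fixed $\eta$.
\end{itemize}
\end{theorem}
\begin{proof}
We first compute an $(\Oh(p),t)$-protrusion decomposition for a constant $t$. In setting (ii), we use Propositions~\ref{prop:apx} and~\ref{prop:kim}.

In setting (i), let $\cG$ be the class of all graphs. Take a spanning forest with one rooted tree in each component of $G$. It misses exactly $p$ edges. Let $Y_0$ be the closure of the set of their end-vertices under lowest common ancestors, so that $|Y_0|\leq4p$. Every component of $G-Y_0$ is a tree with at most two neighbors. If it has two, then one is the nearest proper ancestor of the other in $Y_0$. Hence at most $2|Y_0|+1$ different neighborhoods occur. Uniting components with equal neighborhoods gives an $(8p+1,2)$-protrusion decomposition.

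For $i=1,\ldots,r$, apply Lemma~\ref{lem:replace} to the graph $P$ obtained from $G[Y_i\cup N(Y_i)]$ by deleting the edges inside its boundary $N(Y_i)$. Its treewidth is at most $2t$. A replacement affects neither $G[Y_0]$ nor the other sets $Y_j$ and their incident edges. By Observation~\ref{obs:compose}, the whole process is a polynomial-delay reduction.

The final graph $G'$ consists of $G[Y_0]$ and $r$ graphs of constant size. The graph $G[Y_0]$ has $\Oh(p)$ edges. In setting (i), it has at most $|Y_0|+p$ edges, and in setting (ii), graphs excluding a topological minor have bounded average degree. So $G'$ has $\Oh(p)$ vertices and edges. For \probSmall, we lower the final budget to $|U(G')|$ if it is larger, and we output a fixed instance without solutions if it is negative.
\end{proof}

For many problems, a small solution implies a small modulator. We then obtain linear kernels for the solution size.

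\begin{corollary}\label{cor:size}
Listing all sets of size at most $k$ of each of the following kinds admits an enumeration kernel with $\Oh(k)$ vertices and edges:
\begin{itemize}
\item[(i)] deletion sets to a CMSO-definable class $\cC$ of bounded treewidth that is hereditary and closed under disjoint union, on graphs excluding a fixed topological minor;
\item[(ii)] distance-$r$ dominating sets for fixed $r\geq1$, and connected dominating sets, on planar graphs and on graphs excluding a fixed apex graph as a minor.
\end{itemize}
\end{corollary}
\begin{proof}
All these input classes are CMSO-definable and exclude a topological minor. In each case, there is a constant $\eta$ such that a graph with a solution of size at most $k$ has a treewidth-$\eta$ modulator of size $\Oh(k)$. This is immediate in (i). In (ii), it is proved in~\cite{Bidim} for distance-$r$ dominating sets, and connected dominating sets are dominating. Using Proposition~\ref{prop:apx}, we either conclude that there is no solution or apply Theorem~\ref{thm:sparse} with $p=\Oh(k)$.

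It remains to check repairability. Conditions (R1) and (R2) are clear. For (R3), suppose that a context $(Q,B)$ accepts $(P,A)$.

For deletion to $\cC$, let $W_P$ be the union of $\partial P$ and a smallest deletion set of $P-\partial P$. Since $\cC$ is hereditary, $|W_P|\leq|A|+t$. Deleting $W_P\cup B$ from $P\oplus Q$ leaves the disjoint union of two graphs in $\cC$.

For distance-$r$ domination, let $W_P$ be a smallest distance-$r$ dominating set of $P$ that contains $\partial P$. Every path entering or leaving $P$ meets $\partial P$. Hence $A\cup\partial P$ is a candidate for $W_P$, which gives $|W_P|\leq|A|+t$, and $W_P\cup B$ is a distance-$r$ dominating set of $P\oplus Q$.

For connected domination, let $W_P$ be a smallest set that contains $\partial P$ and meets every component of $P$ in a connected dominating set of that component. The case $t=0$ is trivial, so let $t\geq1$. The set $A\cup\partial P$ dominates $P$. Each component of $P[A\cup\partial P]$ contains a boundary vertex, since $A\cup B$ is connected and dominates the boundary. In a connected graph, a dominating set inducing $s$ components can be made connected by adding at most $2(s-1)$ vertices. Hence $|W_P|\leq|A|+3t$.

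Clearly, $W_P\cup B$ dominates $P\oplus Q$. To see that it is connected, contract every component of $P$ to a vertex. The image of $W_P\cup B$ contains the image of $A\cup B$, which is a connected dominating set, so it is connected as well. Since $W_P$ contains the boundary and is connected within each component of $P$, the set $W_P\cup B$ itself is connected.
\end{proof}

\section{Matching Cuts and the Feedback Vertex Number}\label{sec:mc}
Color the vertices of a graph red and blue, using both colors, so that every vertex has at most one neighbor of the other color. The set of edges with differently colored ends is then a \emph{matching cut}. Being a matching cut, or an inclusion-wise minimal or maximal one, is expressible in CMSO. Theorem~\ref{thm:sparse} therefore applies.

\begin{corollary}\label{cor:mc}
Listing all, all minimal, or all maximal matching cuts admits an enumeration kernel with $\Oh(k)$ vertices when $k$ is the feedback edge number. On graphs excluding a fixed topological minor, the same holds when $k$ is the feedback vertex number.
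\end{corollary}

For all and for minimal matching cuts, the first statement was proved in~\cite{GKKL} by problem-specific rules. The maximal case was left open there. We now show that the second statement fails on general graphs.

\begin{theorem}\label{thm:mc}
Unless $\compass$, deciding whether a graph has a matching cut admits no polynomial kernel parameterized by the feedback vertex number. Consequently, none of the three problems of Corollary~\ref{cor:mc} admits an enumeration kernel of polynomial size for this parameter.
\end{theorem}
\begin{proof}
Unless $\compass$, \textsc{CNF-SAT} has no polynomial compression parameterized by the number of variables~\cite{DvM}. Given a formula with variables $x_1,\ldots,x_h$ and nonempty clauses, we construct a graph with feedback vertex number at most $3h+6$ that has a matching cut if and only if the formula is satisfiable.

Start with disjoint triangles $T^+,T^-,T_1,\ldots,T_h$. We \emph{pin} a new vertex to a triangle by joining it to two vertices of the triangle. In a coloring defining a matching cut, every triangle is monochromatic, so a pinned vertex has the color of its triangle. We add the following disjoint paths.
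\begin{itemize}
\item For every variable $x_i$, add a path on three vertices pinned to $T^+$, $T_i$, and $T^-$, in this order.
\item For every clause, form a sequence of triangles as follows. Start with $T^+$. For each literal $x_i$, append $T_i,T^+$, and for each literal $\neg x_i$, append $T^-,T_i,T^-,T^+$. Let $p_0,\ldots,p_m$ be new vertices pinned to the members of this sequence. Add the path $q\,p_0\,z_1\,p_1\cdots z_m\,p_m\,q'$, where $q$ and $q'$ are pinned to $T^-$ and the vertices $z_j$ are not pinned.
\end{itemize}
Deleting the $h+2$ initial triangles leaves a disjoint union of paths.

Consider a coloring defining a matching cut. Suppose that $T^+$ and $T^-$ have the same color. Then the path for $x_i$ forces $T_i$ to have this color too. So all pinned vertices have this color, and hence so do all vertices $z_j$. This is impossible, because both colors are used.

We may thus assume that $T^+$ is red and $T^-$ is blue. Set $x_i$ to true if $T_i$ is red. A clause is false exactly when the colors of its vertices $p_0,\ldots,p_m$ alternate. In that case, the cut contains $qp_0$, $p_mq'$, and one edge at each $z_j$. These $m+2$ edges are all incident with the $m+1$ vertices $p_0,\ldots,p_m$, so they do not form a matching. Hence all clauses are satisfied.

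Conversely, take a satisfying assignment and color the triangles and the pinned vertices accordingly. The path for a variable contains exactly one edge of the cut. For a clause, choose $j$ such that $p_{j-1}$ and $p_j$ have the same color. Give $z_i$ the color of $p_{i-1}$ for $i\leq j$ and the color of $p_i$ for $i>j$. The cut edges on this path are then among $qp_0$, $p_mq'$, the edges $z_ip_i$ with $i<j$, and the edges $p_{i-1}z_i$ with $i>j$. These form a matching, so the coloring defines a matching cut.

Finally, a graph has a minimal or a maximal matching cut exactly when it has a matching cut. An enumeration kernel for any of the three problems is therefore a kernel for the decision problem.
\end{proof}

\section{Conclusion}\label{sec:concl}
We showed that polynomial kernelization for deletion to bounded treewidth and linear meta-kernelization on sparse graphs both extend to enumeration, with no relaxation of the definition of~\cite{GKKL}. On general graphs, a short table of counts identifies exactly the nonempty classes of solutions. On sparse graphs, a well-quasi-ordering provides replacements that never increase the number of solutions.

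Several questions remain. As in the original meta-kernelization, our algorithms contain finite tables, and Lemma~\ref{lem:finite} gives no bound on their size. Can explicit constants be obtained, say for dominating sets in planar graphs? For classes that are not closed under disjoint union, Theorem~\ref{thm:general} gives only a compression. Is there a kernel for every hereditary class? Does the theorem extend to listing only the inclusion-wise minimal deletion sets of size at most $k$? Finally, our methods do not reach the matroid-based kernels of Kratsch and Wahlstr\"om~\cite{KW}. It would be very interesting to know whether \textsc{Odd Cycle Transversal} and \textsc{Almost 2-SAT} have enumeration kernels of polynomial size.

\end{document}
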